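# Subcolouring powers of planar graphs: between 7 and 18 colours for squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $d$-th power of every planar graph has subchromatic number at most $2(d+1)^2$. This lowers the best known bound from 43 to 18 for squares, from 95 to 32 for cubes, and from cubic to quadratic in $d$. For squares we also raise the lower bound from 5 to 7 and improve the bounds for large girth. Finally, for fixed $t\ge2$, we show that the largest subchromatic number of the $d$-th power of a graph of treewidth at most $t$ is $\Theta(d\log^{t-1}d)$. The previous upper bound was $O(d^t)$.

## 1. Introduction

Graphs are finite and simple. A *subcolouring* is a vertex colouring in which every colour class induces a disjoint union of cliques, called *clusters*. Equivalently, no induced three-vertex path is monochromatic. The *subchromatic number* $\chi_{\rm sub}$ is the least number of colours in a subcolouring [1]. The power $G^d$ joins two distinct vertices when their distance in $G$ is at most $d$.

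### Previous results

Nešetřil, Ossona de Mendez, Pilipczuk and Zhu [4] bounded $\chi_{\rm sub}(G^d)$ by the weak $2d$-colouring number of $G$. For squares of planar graphs they obtained the upper bound 135 and the lower bound 5, and asked for tighter bounds.

Cortés, Kumar, Moore, Ossona de Mendez and Quiroz [2] proved all the previous upper bounds in the table below. They asked for a better lower bound for squares of planar graphs. They also asked for the maximum of $\chi_{\rm sub}(G^d)$ over graphs of treewidth at most $t$. To our knowledge, the bounds of [2] and [4] were the best known.

| Maximum of $\chi_{\rm sub}(G^d)$ | Previously | This paper |
|---|---|---|
| planar, $d=2$ | $\ge5$ and $\le43$ | $\ge7$ and $\le18$ |
| planar, girth $\ge10$, $d=2$ | $\le39$ | $\le7$ |
| planar, girth $\ge17$, $d=2$ | $\le15$ | $\le5$ |
| planar, $d=3$ | $\le95$ | $\le32$ |
| planar, general $d$ | $\le 2d^3+O(d^2)$ | $\Omega(d\log d)$ and $\le2(d+1)^2$ |
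| treewidth $\le t$, fixed $t\ge2$ | $\le\binom{d+t}{t}$ | $\Theta(d\log^{t-1}d)$ |

### New results

**Theorem 1.** For every planar graph $G$ and every $d\ge1$,
$$\chi_{\rm sub}(G^d)\le 2(d+1)^2 .$$
In particular, $\chi_{\rm sub}(G^2)\le18$ and $\chi_{\rm sub}(G^3)\le32$.

**Theorem 2.** There is a planar graph $G$ of treewidth at most 3 with $\chi_{\rm sub}(G^2)\ge7$.

**Theorem 3.** Let $G$ be planar. If its girth is at least 10, then $\chi_{\rm sub}(G^2)\le7$. If its girth is at least 16, then $\chi_{\rm sub}(G^2)\le5$.

**Theorem 4.** For $t\ge2$, let $s_t(d)$ be the maximum of $\chi_{\rm sub}(G^d)$ over graphs $G$ of treewidth at most $t$. Then $s_t(2)\le2t+1$. For $d\ge4$ and $L=\lfloor\log_2d\rfloor$,
$$\frac d8\binom{L-1}{t-1}\ \le\ s_t(d)\ \le\ 5t^2d\binom{L+t-1}{t-1}.$$

Theorem 4 answers the treewidth question of [2] up to a factor depending only on $t$. Graphs of treewidth 2 are planar, so it also gives the planar lower bound $\Omega(d\log d)$. Theorems 2 and 4 together give $s_3(2)=7$, attained by a planar graph.

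The proof of Theorem 1 does not use generalised colouring numbers. It uses repeated breadth-first layering, an idea from the low-diameter decompositions of Klein, Plotkin and Rao [3]. Subcolouring allows no loss in the diameter of a cluster, and Lemma 5 supplies the required exact control.

**Notation.** Throughout, $r=\lfloor d/2\rfloor$, so $2r\le d\le2r+1$. We write $N^s[v]$ for the set of vertices at distance at most $s$ from $v$, and $N[v]=N^1[v]$. Every set $N^r[v]$ is a clique of $G^d$.

## 2. The upper bound for planar graphs

**Lemma 5.** Let $G$ be planar. Let $A$ and $B$ be disjoint vertex sets, each inducing a connected subgraph, with an edge between them. Suppose that every vertex of a set $S$ is at distance exactly $r+1$ from $A$ and exactly $r+1$ from $B$. Then $\chi_{\rm sub}(G^d[S])\le2$.

*Proof.* We may assume that $G^d[S]$ is nonempty and connected. For $u,v\in S$, write $u\sim v$ if $\operatorname{dist}_G(u,v)\le d$.

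Since $d<2(r+1)$, a path of length at most $d$ between vertices of $S$ avoids $A\cup B$. Hence $S$ lies in one component $Q$ of $G-(A\cup B)$, and $u\sim v$ if and only if $\operatorname{dist}_Q(u,v)\le d$.

For each $x\in S$, fix a shortest path from $x$ to $A$ and a shortest path from $x$ to $B$. Delete the last vertex of each, and let $T_x$ be the set of remaining vertices. All of them are within distance $r$ of $x$. Thus $T_x$ is a connected subset of $V(Q)$ that contains $x$ and has neighbours in both $A$ and $B$. Moreover,
$$\operatorname{dist}_Q(x,z)\le\min\{r,\ \operatorname{dist}_Q(u,z)\}\qquad\text{for all }z\in T_x,\ u\in S. \tag{1}$$
Indeed, suppose by symmetry that $z$ is on the path to $A$. Then
$$\operatorname{dist}_Q(x,z)=r+1-\operatorname{dist}_G(z,A)=\operatorname{dist}_G(u,A)-\operatorname{dist}_G(z,A)\le\operatorname{dist}_Q(u,z).$$

In $G[A\cup B\cup V(Q)]$, contract $A$ and $B$ to vertices $a$ and $b$, and embed the resulting simple graph in the plane. The vertex $a$ is adjacent to $b$ and has a neighbour in $Q$. So the edge following $ab$ in the rotation at $a$ is $ao$ for some $o\in V(Q)$. The vertices $a,b,o$ lie on a common face. We can therefore add a new vertex $c$ adjacent to these three while preserving planarity.

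For $u,x\in S$, write $u\prec x$ if $Q-T_x$ contains a path from $o$ to $u$. We need two properties of this relation.

**(P1)** *If $x\prec y$ and $y\prec x$, then $x\sim y$.*

If $T_x$ meets $T_y$, this follows from (1). Suppose they are disjoint. The hypotheses imply that $o\notin T_x\cup T_y$, and that the component $C$ of $Q-(T_x\cup T_y)$ containing $o$ has neighbours in both $T_x$ and $T_y$. Then $\{a\},\{b\},V(C)$ on one side and $\{c\},T_x,T_y$ on the other are the branch sets of a $K_{3,3}$ minor. This is impossible.

**(P2)** *If $u\prec x$, $w\not\prec x$ and $u\sim w$, then $x\sim u$ and $x\sim w$.*

A shortest $u$–$w$ path in $Q$ contains a vertex $z\in T_x$, since otherwise $w\prec x$. By (1), $x$ is at least as close to $z$ as each end of this path. Thus $x$ is within distance $d$ of both ends.

Call $U\subseteq S$ *initial* if $u\prec x$ for all $u\in U$ and $x\in S\setminus U$. We now find an initial clique and grow it one clique at a time.

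*The first clique.* Let $U_0$ consist of the vertices of $S$ nearest to $o$ in $Q$. Suppose that $u\in U_0$, $x\in S$ and $u\not\prec x$. A shortest $o$–$u$ path in $Q$ then contains some $z\in T_x$. By (1),
$$\operatorname{dist}_Q(o,x)\le\operatorname{dist}_Q(o,z)+\operatorname{dist}_Q(z,x)\le\operatorname{dist}_Q(o,z)+\operatorname{dist}_Q(z,u)=\operatorname{dist}_Q(o,u).$$
Equality holds throughout because $u\in U_0$. In particular $x\in U_0$, so $U_0$ is initial. Also $\operatorname{dist}_Q(z,u)=\operatorname{dist}_Q(z,x)\le r$, so $u\sim x$. Together with (P1), this shows that $U_0$ is a clique of $G^d$.

*The next clique.* Let $U$ be initial, and let $W$ be the set of vertices of $S\setminus U$ with a $G^d$-neighbour in $U$. Suppose that $w\in W$, $x\in S\setminus U$ and $w\not\prec x$. Choose $u\in U$ with $u\sim w$. Since $u\prec x$, (P2) gives $x\sim u$ and $x\sim w$. The first relation says that $x\in W$, so $U\cup W$ is initial. The second, together with (P1), shows that $W$ is a clique.

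By induction, every breadth-first layer of $G^d[S]$, starting from $U_0$, is a clique. Colouring the layers by parity gives a subcolouring with two colours. ∎

**Proof of Theorem 1.** We may assume that $G$ is connected. Let $V_i$ be the set of vertices at distance $i$ from a fixed root. There is no edge of $G^d$ between $V_i$ and $V_{i'}$ when $|i-i'|>d$. Using one palette for each residue of $i$ modulo $d+1$, it suffices to prove that
$$\chi_{\rm sub}(G^d[V_i])\le2(d+1).$$

If $i\le r$, then $V_i$ is a clique of $G^d$. Otherwise put $A=V_0\cup\dots\cup V_{i-r-1}$. This set is connected, and every vertex of $V_i$ is at distance exactly $r+1$ from it. Paths of length at most $d$ between vertices of $V_i$ therefore avoid $A$. So we may treat each component $D$ of $G-A$ separately.

Choose $s\in V(D)$ with a neighbour in $A$, and put
$$S_j=\{v\in V_i\cap V(D):\operatorname{dist}_D(s,v)=j\}.$$
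There is no edge of $G^d$ between $S_j$ and $S_{j'}$ when $|j-j'|>d$. Using one pair of colours for each residue of $j$ modulo $d+1$, it remains to show that $\chi_{\rm sub}(G^d[S_j])\le2$.

If $j\le r$, then $S_j$ is a clique of $G^d$. Otherwise put
$$B=\{v\in V(D):\operatorname{dist}_D(s,v)\le j-r-1\}.$$
This set is connected, disjoint from $A$, and joined to $A$ by an edge. Every $v\in S_j$ is at distance $r+1$ from $B$ in $D$. A path from $v$ to $B$ that leaves $D$ passes through $A$ and so is longer. Hence $\operatorname{dist}_G(v,B)=r+1$, and Lemma 5 applies. ∎

## 3. A planar square that needs seven colours

As in the example of [4], we use many copies of a gadget. Let $F$ be a connected graph with a root $w$. Form $F'$ from $6^{|V(F)|}+1$ copies of $F$ by identifying their roots. Form $F^*$ from seven disjoint copies of $F'$ by adding a vertex adjacent to their seven roots.

Every block of $F^*$ is an edge or a copy of a block of $F$. So the construction preserves planarity, outerplanarity, and the property of having treewidth at most 3.

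**Lemma 6.** Let $f$ be a subcolouring of $(F^*)^2$ with at most six colours. On some copy of $F$, the restriction of $f$ is a subcolouring of $F^2$ such that

- **(a)** $f(x)\ne f(w)$ whenever $1\le\operatorname{dist}(x,w)\le2$;
- **(b)** $f(x)\ne f(a)$ whenever $a$ is adjacent to $w$, $x\notin N[w]$ and $\operatorname{dist}(x,a)\le2$.

*Proof.* Two of the seven roots, say $w$ and $w'$, have the same colour. Two of the copies of $F$ at $w$ are coloured identically. Take one of them. Distances within it are the same in $F^*$ as in $F$, so $f$ restricts to a subcolouring of $F^2$.

If (a) fails, then $x,w,w'$ is a monochromatic induced path in $(F^*)^2$. If (b) fails, then so is $x,a,a'$, where $a'$ corresponds to $a$ in the second copy. ∎

**Lemma 7.** There is a connected outerplanar graph $O$ such that, in every subcolouring of $O^2$ with at most six colours, some closed neighbourhood $N_O[y]$ contains at least five colours.

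*Proof.* We first construct a rooted graph $F$. Take two disjoint paths on 17 vertices each, with middle vertices $x$ and $x'$. Call their vertices *path vertices*. Split the first path into nine-vertex subpaths $J_1,J_2$ sharing $x$. Split the second into nine-vertex subpaths $J_3,J_4$ sharing $x'$.

Add a vertex $a_1$ adjacent to all of $J_1$, a vertex $a_2$ adjacent to all of $J_2\cup J_3$, and a vertex $a_3$ adjacent to all of $J_4$. Add a root $w$ adjacent to $a_1,a_2,a_3$. This graph is outerplanar, with outer cycle
$$w,\ a_1,\ \text{first path},\ a_2,\ \text{second path},\ a_3 .$$

For each path vertex $v$, add a leaf $\ell_v$ adjacent to $v$. For each edge $vv'$ of the two paths, add a vertex $z_{vv'}$ adjacent to $v$ and $v'$. Call the vertices $\ell_v$ and $z_{vv'}$ *tips*. The resulting graph $F$ is still outerplanar. Put $O=F^*$.

Suppose that $f$ is a subcolouring of $O^2$ with at most six colours in which every closed neighbourhood contains at most four colours. Restrict $f$ to the copy of $F$ given by Lemma 6. Call a cluster of this restriction *small* if it contains a tip. The path vertices in a small cluster are within distance 2 of that tip, so they lie among four consecutive vertices of one path.

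*Claim 1. The path vertices adjacent to a given $a_k$ meet at most two clusters.*

By (a) and (b), the colours $f(w)$ and $f(a_k)$ are distinct and do not occur on these vertices. Since $N[a_k]$ contains at most four colours, these vertices use at most two. They form a clique of $F^2$, so the claim follows.

*Claim 2. If consecutive path vertices $v,v'$ lie in different clusters, then one of these clusters is small.*

Suppose not. Let $a_k$ be a common neighbour of $v$ and $v'$. Using (b), the colours $f(a_k),f(v),f(v')$ are distinct. None of them occurs on $\ell_v$, $z_{vv'}$ or $\ell_{v'}$, by (b) and because the two clusters contain no tip.

Since $N[v]$ contains at most four colours, $f(\ell_v)=f(z_{vv'})$. Likewise $f(\ell_{v'})=f(z_{vv'})$. But $\ell_v,z_{vv'},\ell_{v'}$ is an induced path in $F^2$. This contradiction proves Claim 2.

By the claims, each $J_i$ meets at most two clusters, and if it meets two then one is small. A small cluster contains at most four of its nine vertices. So $J_i$ meets exactly one non-small cluster $C_i$, and $C_i$ contains at least five vertices of $J_i$.

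If the cluster of $x$ were not small, it would equal both $C_1$ and $C_2$. It would then contain a vertex of $J_1$ and a vertex of $J_2$, each at least four steps from $x$ along the path. Two such vertices are nonadjacent and have no common neighbour in $F$, which is impossible in a cluster.

Thus the cluster of $x$ is small, and similarly so is that of $x'$. They are distinct, because a small cluster meets only one of the paths. Together with $C_2$, they give three clusters meeting $J_2\cup J_3$. This contradicts Claim 1 for $a_2$. ∎

**Proof of Theorem 2.** Take $O$ from Lemma 7. Add a root $u$ and, for each $y\in V(O)$, a vertex $p_y$ adjacent to $y$ and $u$. Call this graph $K$. Since $K-u$ is outerplanar, $K$ is planar and has treewidth at most 3. The same holds for $G=K^*$.

Suppose that $G^2$ has a subcolouring $f$ with at most six colours, and pass to the copy of $K$ given by Lemma 6. We have $K^2[V(O)]=O^2$, so some $N_O[y]$ contains five colours. By (b), $f(p_y)$ differs from all five. By (a), $f(u)$ differs from these five and from $f(p_y)$. This requires seven colours, a contradiction. ∎

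## 4. Planar graphs of large girth

**Proof of Theorem 3.** Put $k=7$ for the first statement and $k=5$ for the second. By induction on $|V(G)|$, we construct a colouring $f$ with $k$ colours and a map $\pi$ with $\pi(v)\in N[v]$ such that

- **(A)** if $\operatorname{dist}(u,v)\le2$ and $f(u)=f(v)$, then $\pi(u)=\pi(v)$;
- **(B)** for each $u$, at most three vertices $v\in N[u]$ have $\pi(v)\ne u$.

By (A), each monochromatic component of $G^2$ lies in one closed neighbourhood of $G$. So $f$ is a subcolouring.

Standard arguments show that a nonempty $G$ contains one of the following:

1. a vertex $x_1$ of degree at most 1;
2. when $k=7$, two adjacent vertices $x_1,x_2$ of degree 2;
3. a vertex $x$ of degree $q=(k-1)/2$ whose neighbours $x_1,\dots,x_q$ all have degree 2.

To verify this, assume that $G$ has minimum degree at least 2.

Let $k=7$, and suppose that configurations 2 and 3 are absent. Give each vertex a charge equal to its degree. Let each vertex of degree at least 3 send $1/4$ to each neighbour of degree 2. Every vertex ends with charge at least $5/2$. This contradicts the bound $|E(G)|\le\frac54(|V(G)|-2)$ given by Euler's formula for girth at least 10.

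Let $k=5$. If a component is a cycle, configuration 3 occurs. Otherwise suppress all vertices of degree 2. The resulting planar multigraph has minimum degree at least 3, so by Euler's formula it has a cycle of length at most 5, possibly a loop or two parallel edges. As $G$ has girth at least 16, some edge of this cycle represents a path of length at least 4. This gives configuration 3.

Now we carry out the induction step. An isolated vertex $v$ takes any colour and $\pi(v)=v$. In the other cases, delete the vertices named in the configuration and apply induction. Each $x_i$ has exactly one remaining neighbour $u_i$, and these neighbours are distinct by the girth assumption. Restoring the deleted vertices creates no path of length at most 2 between remaining vertices.

Set $\pi(x_i)=u_i$ and, in configuration 3, $\pi(x)=x$. Condition (B) is unchanged at the remaining vertices. It holds at $x_i$ because $|N[x_i]|\le3$, and at $x$ because $q\le3$.

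Colour the $x_i$ in order, and then $x$ if present. To ensure (A), each new vertex avoids the colours of the coloured vertices within distance 2 that have a different value of $\pi$. For $x_i$, at most three such vertices lie in $N[u_i]$.

- In configuration 1, at most three colours are forbidden.
- In configuration 2, at most $3+2=5$ colours are forbidden.
- In configuration 3, at most $3+(q-1)\le2q$ colours are forbidden at $x_i$, and at most $2q$ at $x$.

In every case fewer than $k$ colours are forbidden. ∎

## 5. Bounded treewidth

Given a linear order $<$ on $V(G)$, define the following for each vertex $v$:

- $R(v)$ is the vertex set of the component of $G[\{u:u\ge v\}]$ containing $v$;
- $X(v)$ is the set of vertices outside $R(v)$ with a neighbour in $R(v)$;
- $m(v)=\min N^r[v]$.

The *width* of the order is $\max_v|X(v)|$. The standard elimination-order characterisation of treewidth says that $G$ has treewidth at most $t$ if and only if it has an order of width at most $t$.

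Three facts follow directly from the definitions. Every vertex of $X(v)$ is smaller than $v$. We have $N^r[v]\subseteq R(m(v))$. Finally, if $b<c$ and $R(b)$ meets $R(c)$, then $R(c)\subseteq R(b)$.

In this section $d\ge2$ and $L=\lfloor\log_2d\rfloor$, so $r<2^L\le2r$.

### 5.1 The upper bounds

Let $G$ be connected, and fix an order of width at most $t$. Put
$$M(a)=\{m(y):\operatorname{dist}(a,y)\le r\},\qquad \beta=\binom{L+t-1}{t-1}.$$

**Lemma 8.** For every vertex $a$, we have $|M(a)|\le9tr\beta$.

*Proof.* Fix a breadth-first spanning tree rooted at $a$. Depths and ancestors refer to this tree, and each vertex counts as its own ancestor. If $x$ has depth in $[2^k,2^{k+1})$, let $\hat x$ be its ancestor at depth $2^k$.

For $b\in M(a)$ we have $a\in R(b)$, so $a\notin X(b)$. Consider the set
$$\{\hat x: x\in X(b),\ \operatorname{dist}(a,x)<2^L\},$$
and let $F(b)$ consist of its members that have no proper ancestor in it. Then $|F(b)|\le t$. The *profile* of $b$ is $(n_0,\dots,n_{L-1})$, where $n_k$ is the number of members of $F(b)$ at depth $2^k$.

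*Step 1: if $b<c$ in $M(a)$ have the same profile, then $F(b)=F(c)$.*

We have $a\in R(c)\subseteq R(b)$. So the tree path from $a$ to any $x\in X(b)$ contains some $x'\in X(c)$, and $\hat x'$ is an ancestor of $\hat x$. Consequently, every member of $F(b)$ has an ancestor in $F(c)$.

Suppose inductively that $F(b)$ and $F(c)$ agree at depths less than $2^k$. A member of $F(b)$ at depth $2^k$ has no proper ancestor in $F(c)$, since that ancestor would also lie in $F(b)$. So it belongs to $F(c)$ itself. As the profiles are equal, the two sets agree at depth $2^k$. This proves Step 1.

*Step 2: few vertices share a profile.*

Fix a profile that occurs, and let $c$ be the largest member of $M(a)$ with this profile. Let $b<c$ be another member with this profile, say $b=m(y)$ with $\operatorname{dist}(a,y)\le r$.

We claim that $y\in R(c)$. Otherwise the tree path from $a$ to $y$ meets $X(c)$ at depth at most $r<2^L$. It therefore contains a member of $F(c)=F(b)$, say $\hat x$ with $x\in X(b)$. Then
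$$\operatorname{dist}(y,x)\le\operatorname{dist}(y,\hat x)+\operatorname{dist}(\hat x,x)\le\operatorname{dist}(y,\hat x)+\operatorname{dist}(\hat x,a)=\operatorname{dist}(y,a)\le r.$$
This gives $x\in N^r[y]\subseteq R(b)$, a contradiction.

Since $y\in R(c)$ and $b\notin R(c)$, a shortest $y$–$b$ path contains some $v\in X(c)$. Put $s=\operatorname{dist}(v,b)$, so $0\le s<r$. We have $b\in N^s[v]\subseteq N^r[y]$, and hence
$$b=\min N^s[v].$$
Thus the pair $(v,s)$ determines $b$. Including $c$, at most $1+tr$ vertices have this profile.

Suppose in addition that the profile has sum $t$ and last nonzero entry $n_k$. Then $X(b)$ and $X(c)$ each consist of exactly $t$ vertices, all of depth less than $2^{k+1}$. The set $N^s[v]\subseteq R(b)$ misses $X(b)$, so $s<2^{k+2}-2$. In this case at most $1+t(2^{k+2}-2)\le t2^{k+2}$ vertices have the profile.

*Step 3: summing over profiles.*

There are at most $\beta$ profiles of sum at most $t-1$. For each $k$, there are at most $\beta$ profiles of sum $t$ with last nonzero entry $n_k$, as one sees by subtracting 1 from that entry. Therefore
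$$|M(a)|\le\beta\Big(1+tr+\sum_{k=0}^{L-1}t2^{k+2}\Big)=\beta\big(1+tr+4t(2^L-1)\big)\le9tr\beta.\qquad ∎$$

**Proof of the upper bounds in Theorem 4.** We may assume that $G$ is connected. Following [4], partition $V(G)$ into the nonempty sets $m^{-1}(c)$. Each lies in $N^r[c]$ and so is a clique of $G^d$. Colour these cliques greedily in increasing order of $c$, giving different colours to cliques joined by an edge of $G^d$. This produces a subcolouring.

Fix $c$. Suppose that $m(u)=c$, $m(v)=b<c$ and $\operatorname{dist}(u,v)\le d$. We bound the number of possibilities for $b$.

If $d=2$, then $N[u]\subseteq R(c)$ gives $v\in R(c)\cup X(c)$. If $v\in R(c)$, then $b\in X(c)$. Otherwise $b\in m(X(c))$. There are at most $2t$ possibilities, so $2t+1$ colours suffice.

For general $d$, the set $N^r[v]$ meets $N^{r+1}[u]\subseteq R(c)\cup X(c)$. It is connected and contains $b\notin R(c)$, so it contains some $a\in X(c)$. Thus $b\in M(a)$. By Lemma 8, the number of colours is at most $1+9t^2r\beta\le5t^2d\beta$. ∎

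### 5.2 The lower bound

**Lemma 9.** Let $G$ have an order of width at most $t$, and let $Y\subseteq V(G)$ be nonempty. Suppose that any two distinct members of $Y$ can be named $y,y'$ so that some $y'$–$y$ walk of length at most $d$ visits a vertex smaller than $m(y)$. Then $s_t(d)\ge|Y|$.

*Proof.* Put $q=|Y|$, $n=q^{q+1}+1$ and $\Omega=\{1,\dots,n\}^Y$. For $v\in V(G)$ and $\omega\in\Omega$, define
$$I(v)=\{y\in Y:v\in R(m(y))\},\qquad v^\omega=(v,\omega|_{I(v)}).$$
Let $H$ have the vertices $v^\omega$, and the edges $u^\omega v^\omega$ for $uv\in E(G)$ and $\omega\in\Omega$. The projection $v^\omega\mapsto v$ maps paths to walks, and has the following property.

$(\ast)$ Along a path of $H$ whose projection stays in $R(m(y))$, the $y$-coordinate is constant.

*The treewidth of $H$.* Order $V(H)$ by projection, breaking ties arbitrarily. Let $x^\tau\in X_H(v^\omega)$. Then $x\le v$, and some path from $v^\omega$ to $x^\tau$ projects to a walk whose vertices, except possibly the last, are all at least $v$.

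For every $y\in I(x)$ we have $m(y)\le x$, so this walk stays in $R(m(y))$. By $(\ast)$, $x^\tau=x^\omega$. In particular $x\ne v$, and so $x\in X_G(v)$. Hence $|X_H(v^\omega)|\le t$, and $H$ has treewidth at most $t$.

*Subcolourings of $H^d$.* Let $f$ be a subcolouring of $H^d$ with at most $q$ colours. Define the *type* of $\omega$ to be $(f(y^\omega))_{y\in Y}$. There are at most $q^q$ types, and $\Omega$ has $qn^{q-1}$ axis-parallel lines. So at most $q^{q+1}n^{q-1}<|\Omega|$ points are the only point of their type on some such line. Fix any other point $\omega$.

Take distinct $y,y'\in Y$, named as in the hypothesis, and a corresponding walk through a vertex $x<m(y)$. Some $\tau$ of the same type as $\omega$ differs from $\omega$ exactly in coordinate $y$. Since $y\notin I(x)$, we have $x^\omega=x^\tau$. Lifting the walk shows that $(y')^\omega$ is within distance $d$ of both $y^\omega$ and $y^\tau$.

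By $(\ast)$, the projection of any $y^\omega$–$y^\tau$ path leaves $R(m(y))\supseteq N^r[y]$. So these two vertices are at distance at least $2r+2>d$. They have the same colour, and therefore $f((y')^\omega)\ne f(y^\omega)$. Thus the $q$ vertices $y^\omega$ have distinct colours. ∎

**Proof of the lower bound in Theorem 4.** Let $t\ge2$ and $d\ge4$, and put $k=\lfloor r/4\rfloor$.

*The graph.* A *node* is a binary string of length at most $L-2$ with at most $t-2$ zeros. The empty string is the root. Join each node $z$ to each of $z0,z1$ that is a node by a path of length $2^{|z|}$, called a *branch leaving $z$*. This gives a tree $T$ in which $z$ has depth
$$\delta(z)=2^{|z|}-1<r/2.$$

For each node $z$, take a new path $P_z=p_{z,0}\dots p_{z,2k}$. For $0\le s\le k$, add a vertex $y_{z,s}$. Join it to $z$ by a new path of length $r-\delta(z)$, and to $p_{z,0}$ by a new path of length $r-2s$. Both paths have length at least $r/2$, and we call their union an *ear*.

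Let $G$ be the resulting graph, and let $Y$ be the set of all $y_{z,s}$. Counting only the nodes with exactly $t-2$ zeros gives
$$|Y|\ge(k+1)\sum_{\ell=0}^{L-2}\binom{\ell}{t-2}\ge\frac d8\binom{L-1}{t-1}.$$

*The order.* Process the nodes lexicographically, with prefixes first. When processing $z$, list the following vertices in turn:

1. the node $z$;
2. the interior vertices of the branches leaving $z$, one branch at a time, moving away from $z$;
3. the vertices $p_{z,0},\dots,p_{z,2k}$.

Vertices listed *later* are *smaller*. The interior vertices of ears are larger than all listed vertices, and are ordered arbitrarily among themselves.

*The width is at most $t$.* If $v$ is interior to an ear, then $R(v)$ is a subpath of that interior, so $|X(v)|\le2\le t$.

Otherwise, consider the moment just after $v$ is listed, while a node $z$ is being processed. The set $R(v)$ contains only listed vertices and interior vertices of ears with a listed end. So each vertex of $X(v)$ is either the first unlisted vertex of $P_z$, or the first unlisted vertex of a branch with exactly one listed end.

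Such a branch either leaves $z$, or joins $z'$ to $z'1$ for a prefix $z'0$ of $z$. Suppose that $z$ has $j$ zeros. If $j\le t-3$, there are at most $j+2\le t-1$ such branches. If $j=t-2$, then $z0$ is not a node, and there are at most $j+1=t-1$. In both cases $|X(v)|\le t$.

*The minima.* A path of length at most $r$ starting at $y_{z,s}$ cannot traverse another ear completely. So the vertices of $N^r[y_{z,s}]$ that are not interior to ears are $p_{z,0},\dots,p_{z,2s}$, together with the ball of radius $\delta(z)$ about $z$ in $T$.

Let $z'$ be a prefix of $z$, possibly $z$ itself, and let $z''$ be a child of $z'$ that is not a prefix of $z$. Then
$$\operatorname{dist}_T(z,z'')=\delta(z)-\delta(z')+2^{|z'|}=\delta(z)+1.$$
Hence the ball in $T$ contains only prefixes of $z$ and interior vertices of branches leaving them. All of these are listed before $P_z$. Consequently
$$m(y_{z,s})=p_{z,2s}.$$

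*The walks.* If $s<s'$, consider the walk from $y_{z,s'}$ through $p_{z,0}$ to $p_{z,2s+1}$, and back through $p_{z,0}$ to $y_{z,s}$. Its length is
$$(r-2s')+2(2s+1)+(r-2s)\le2r,$$
and it visits $p_{z,2s+1}<m(y_{z,s})$.

If $z$ is processed before $z'$, consider the walk from $y_{z',s'}$ through $z'$ to the root, and then through $z$ to $y_{z,s}$. It has length $2r$ and visits $z'<m(y_{z,s})$.

Thus $Y$ satisfies the hypothesis of Lemma 9, which completes the proof. ∎

## 6. What remains open

We have not determined the maximum subchromatic number of the square of a planar graph. It lies between 7 and 18, and by Theorem 4 any example needing eight colours has treewidth at least 4. For $d$-th powers of planar graphs, the order of growth lies between $d\log d$ and $d^2$.
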